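\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[mathscr]{euscript}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mJ}{\mathscr{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dm}{\mathbin{\diamondsuit}}
\newcommand{\CG}{\mathbb{C}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Riesz sets, small-1-1 sets and Arens regularity]{Riesz sets, small-1-1 sets and Arens regularity of ideals in Fourier and group algebras}
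\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an infinite discrete group, and let $A_E(\Gamma)$ be the ideal of its Fourier algebra determined by $E\subseteq\Gamma$. When $\Gamma$ has an infinite Abelian subgroup, we construct a small-1-1 set $E$ for which $A_E(\Gamma)$ is extremely non-Arens regular. With no hypothesis on $\Gamma$, we construct a non-Riesz set whose ideal is Arens regular, and a Riesz set whose ideal is not reflexive. In particular, among the closed ideals of the group algebra of any infinite compact Abelian group, Arens regularity lies strictly between the Riesz property and the small-2 property.

We also describe the topological centres of the second dual of every closed ideal of a WeSeBai algebra. For compact $G$ and discrete amenable $\Gamma$, we deduce that a separable closed ideal of $L^1(G)$ or $A(\Gamma)$ is either Arens regular or extremely non-Arens regular.
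\end{abstract}
\maketitle

\section{Introduction}

The product of a Banach algebra has two canonical extensions to the second dual, both due to Arens \cite{A}, and the algebra is called Arens regular when they agree. The group algebra of an infinite compact Abelian group $G$ is very far from regular, yet some of its nonreflexive ideals are regular. Indeed, \"Ulger \cite{U2} showed that $L^1_E(G)$ is Arens regular whenever $E\subseteq\widehat G$ is a Riesz set, and he asked about the converse.

Esmailvandi, Filali and Galindo studied this phenomenon in \cite{EFG1}, and then in \cite{EFG2} for \emph{WeSeBai algebras}. These are the weakly sequentially complete Banach algebras with a bounded approximate identity that are ideals in their second duals. The basic examples are $L^1(G)$ for compact $G$ and $A(\Gamma)$ for discrete amenable $\Gamma$. They identified the Arens regular closed ideals as the so-called weak Riesz ideals, and obtained the implications
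\begin{equation}\label{chain}
\text{Riesz}\ \Longrightarrow\ \text{Arens regular}\ \Longrightarrow\ \text{small-1-1},
\end{equation}
see \cite[Theorem 5.2 and Proposition 4.6]{EFG2}. Neither converse is decided there. They also found Riesz sets $E$ with $A_E(\Gamma)$ nonreflexive in two cases: when $\Gamma$ is infinite and Abelian, and when $\Gamma$ contains a set that is convergently embedded in a locally compact metrizable group and generates a group with finitely many elements of each order \cite[Theorem 8.13 and Corollary 8.15]{EFG2}.

Ohrysko \cite{Oh} has recently proved that every infinite discrete Abelian group contains a small-2 (equivalently, small-1-1) set that is not Riesz. His sets satisfy finite intersection conditions which force Arens regularity, see Remark \ref{rem:oh}. They therefore separate the first two properties in \eqref{chain}, but not the last two. The preprint \cite{LU} asserts that all three properties coincide for compact metrizable Abelian groups; that assertion is incompatible both with \cite{Oh} and with the results below.

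Our main result, Theorem \ref{main}, says that an infinite discrete group $\Gamma$ contains
\begin{enumerate}
\item a Riesz set $E$ such that $A_E(\Gamma)$ is not reflexive;
\item a non-Riesz set $E$ such that $A_E(\Gamma)$ is Arens regular;
\item if $\Gamma$ has an infinite Abelian subgroup, a small-1-1 set $E$ such that $A_E(\Gamma)$ is not Arens regular, and is even extremely non-Arens regular.
\end{enumerate}
Statement (iii) appears to be new already for $\Gamma=\mathbb Z$. With (ii), it shows that both implications in \eqref{chain} are strict in $L^1(G)$ for every infinite compact Abelian $G$. For groups with an infinite Abelian subgroup, (i) follows from \cite{EFG2} and (ii) can be derived from \cite{Oh}. What we add in these two statements is the removal of every hypothesis on the group, and this requires a different, noncommutative argument.

Before turning to the constructions we sharpen the general theory. Section \ref{sec:reg} describes the topological centres of the second dual of any closed ideal of a WeSeBai algebra. Section \ref{sec:enar} extends \cite[Theorem 7.2]{EFG2} from ideals that are not small-1-1 to all irregular ideals. Section \ref{sec:sets} gives combinatorial criteria, and the examples are in Section \ref{sec:ex}.

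\section{Notation}\label{sec:not}

Let $\mA$ be a Banach algebra. If $m,n\in\mA^{**}$ are the weak$^*$-limits of bounded nets $(a_\alpha)$ and $(b_\beta)$ in $\mA$, their Arens products are the iterated weak$^*$-limits
\[mn=\lim_\alpha\lim_\beta a_\alpha b_\beta,\qquad m\dm n=\lim_\beta\lim_\alpha a_\alpha b_\beta.\]
The topological centres are
\begin{align*}
\cZ_1(\mA^{**})&=\{m: mn=m\dm n\text{ for all }n\in\mA^{**}\},\\
\cZ_2(\mA^{**})&=\{m: nm=n\dm m\text{ for all }n\in\mA^{**}\}.
\end{align*}
A functional $\varphi\in\mA^*$ belongs to $WAP(\mA)$ when
$\lim_i\lim_j\varphi(a_ib_j)=\lim_j\lim_i\varphi(a_ib_j)$
for all bounded sequences for which both sides exist. Arens regularity is equivalent to $WAP(\mA)=\mA^*$, see \cite{Pym}. As in \cite{EFG2}, $\mA$ is \emph{extremely non-Arens regular} (enAr) if $\mA^*/WAP(\mA)$ contains an isomorphic copy of $\mA^*$.

For a closed ideal $\mJ$ of $\mA$, we regard $\mJ^{**}$ as a subspace of $\mA^{**}$. It is an ideal for both products, and $\mJ^{**}\cap\mA=\mJ$. We shall use the theorem of Baker, Lau and Pym \cite[Theorem 2.2]{BLP} that
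\begin{equation}\label{blp}
\cZ_1(\mA^{**})=\mA\quad\text{for every WeSeBai algebra }\mA.
\end{equation}

Let now $\Gamma$ be a discrete group with identity $1$. We view $\Gamma$ and the group ring $\CG$ inside the von Neumann algebra $VN(\Gamma)$, whose canonical trace is $\tau$. We write $\norm f_p=\tau(|f|^p)^{1/p}$ and $\ip fg=\tau(g^*f)$, and $\norm f_\infty$ is the operator norm. The completion $L^1(\Gamma)$ of $VN(\Gamma)$ for $\norm\cdot_1$ is identified isometrically with $A(\Gamma)$ through the coefficients $f(x)=\tau(fx^{-1})$, $x\in\Gamma$. Values and supports always refer to these coefficients. In this setting \emph{juxtaposition denotes the operator product}, and the pointwise product of $A(\Gamma)$ and $B(\Gamma)$ is written $\odot$. The left translate of $\phi\in B(\Gamma)$ by $s$ is $(s\phi)(x)=\phi(s^{-1}x)$.

\begin{definition}
For $E\subseteq\Gamma$, let $A_E(\Gamma)$ and $B_E(\Gamma)$ consist of the functions in $A(\Gamma)$ and $B(\Gamma)$, respectively, that vanish off $E$. The set $E$ is \emph{Riesz} if $B_E(\Gamma)=A_E(\Gamma)$, and \emph{small-1-1} if $B_E(\Gamma)\odot B_E(\Gamma)\subseteq A_E(\Gamma)$.
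\end{definition}

The following facts can be found in \cite[Chapter 2]{KL}. The algebra $A(\Gamma)$ is the closure of $\CG$ in $B(\Gamma)$, so pointwise multiplication by an element of $A(\Gamma)$ is a compact operator. The unit ball of $B(\Gamma)$ is compact for pointwise convergence. For a subgroup $\Lambda$, extension by zero identifies $A(\Lambda)$ and $B(\Lambda)$ with $A_\Lambda(\Gamma)$ and $B_\Lambda(\Gamma)$. Finally, let $\pi\colon\Gamma\to\Gamma/N$ be a quotient map with finite kernel, and let $\phi\in B(\Gamma/N)$. Then $\phi\circ\pi\in B(\Gamma)$, and $\phi\circ\pi\in A(\Gamma)$ if and only if $\phi\in A(\Gamma/N)$.

\section{Arens regularity}\label{sec:reg}

In \cite{EFG2}, a closed ideal $\mJ$ is called small-1-1 when $e\mJ^{**}\mJ^{**}\subseteq\mJ$, where $e$ is a mixed identity. We see here that Arens regularity is what one obtains on deleting $e$, for both products. For commutative algebras, conditions of this kind go back to \"Ulger \cite{U1,U2}; see also \cite{EFG1}.

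\begin{theorem}\label{centre}
Let $\mJ$ be a closed ideal of a WeSeBai algebra $\mA$. Then
\begin{align*}
\cZ_1(\mJ^{**})&=\{m\in\mJ^{**}: mn,\ m\dm n\in\mJ\text{ for all }n\in\mJ^{**}\},\\
\cZ_2(\mJ^{**})&=\{m\in\mJ^{**}: nm,\ n\dm m\in\mJ\text{ for all }n\in\mJ^{**}\}.
\end{align*}
Consequently, the following statements are equivalent.
\begin{enumerate}
\item $\mJ$ is Arens regular.
\item Both Arens products of $\mJ^{**}$ take their values in $\mJ$.
\item For every $n\in\mJ^{**}$, the operators $a\mapsto an$ and $a\mapsto na$ are weakly compact on $\mJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in\mA$ and $n,p\in\mA^{**}$ we have $an\in\mA$, so $a(n\dm p)=(an)\dm p=a(np)$. Taking weak$^*$-limits in $a$ gives
\begin{equation}\label{mixed}
m(n\dm p)=m(np)\qquad(m,n,p\in\mA^{**}).
\end{equation}
Let $m\in\cZ_1(\mJ^{**})$, $n\in\mJ^{**}$ and $p\in\mA^{**}$. Since $n\dm p\in\mJ^{**}$,
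\[(mn)\dm p=(m\dm n)\dm p=m\dm(n\dm p)=m(n\dm p)=(mn)p.\]
By \eqref{blp}, $m\dm n=mn\in\mA\cap\mJ^{**}=\mJ$.

Conversely, suppose that $mn$ and $m\dm n$ lie in $\mJ$. By \eqref{mixed}, their difference is annihilated by left multiplication by every element of $\mA$. It is therefore zero, because $\mA$ has an approximate identity. This proves the first formula, and the second is the first for the opposite algebra.

The equivalence of (i) and (ii) follows. The second adjoints of the operators in (iii) are $m\mapsto mn$ and $m\mapsto n\dm m$, so (ii) and (iii) are equivalent by Gantmacher's theorem.
\end{proof}

\begin{corollary}\label{wc}
Let $\Gamma$ be a discrete amenable group and let $E\subseteq\Gamma$. Then $A_E(\Gamma)$ is Arens regular if and only if $u\mapsto\phi\odot u$ is weakly compact on $A_E(\Gamma)$ for every $\phi\in B_E(\Gamma)$.
\end{corollary}

\begin{proof}
A bounded net in $A_E(\Gamma)$ with weak$^*$-limit $n\in A_E(\Gamma)^{**}$ converges pointwise to some $\phi\in B_E(\Gamma)$, and $n$ acts on $A_E(\Gamma)$ as multiplication by $\phi$. Every $\phi\in B_E(\Gamma)$ arises in this way from a subnet of $(e_\alpha\odot\phi)$, where $(e_\alpha)$ is a bounded approximate identity of $A(\Gamma)$.
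\end{proof}

\section{Extreme non-Arens regularity}\label{sec:enar}

The first conclusion of the next theorem was obtained in \cite[Theorem 7.2]{EFG2} for ideals that are not small-1-1, in algebras with a sequential bounded approximate identity. Theorem \ref{centre} allows us to assume only irregularity.

\begin{theorem}\label{dich}
Let $\mJ$ be a closed ideal of a WeSeBai algebra $\mA$, and suppose that $\mJ$ is not Arens regular. Then $\ell^\infty$ is a quotient of $\mJ^*/WAP(\mJ)$. If $\mA$ is the predual of a von Neumann algebra, then $\mJ^*/WAP(\mJ)$ contains a copy of $\ell^\infty$; if moreover $\mJ$ is separable, then $\mJ$ is enAr.
\end{theorem}

\begin{proof}
Passing to the opposite algebra if necessary, we find $n\in\mJ^{**}$ such that $a\mapsto an$ is not weakly compact on $\mJ$. By weak sequential completeness and Rosenthal's $\ell^1$-theorem, there is a bounded sequence $(a_k)$ in $\mJ$ such that $(a_kn)$ is an $\ell^1$-basis. Choose a bounded sequence $(e_j)$ in $\mA$ with $\lim_ja_ke_j=a_k$ for each $k$, and put $b_j=e_jn\in\mJ$.

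Multiplication by $b_j$ is weakly compact, because $\mA$ is an ideal in $\mA^{**}$. After a diagonal extraction, $(a_kb_j)_k$ converges weakly for each $j$. Put $c_k=a_{2k}-a_{2k+1}$ and $x_k=c_kn$. Then $(x_k)$ is an $\ell^1$-basis, and
\[\lim_jc_kb_j=x_k\ \text{ in norm},\qquad \lim_kc_kb_j=0\ \text{ weakly}.\]
So the map $Q\colon\mJ^*\to\ell^\infty$, $Q\varphi=(\varphi(x_k))_k$, is onto. The double limit condition, applied to subsequences of $(c_k)$, shows that $Q(WAP(\mJ))\subseteq c_0$.

Take free ultrafilters $\mathcal U_i$ carried by pairwise disjoint subsets of $\mathbb N$, and define $P\colon\ell^\infty\to\ell^\infty$ by $(P\xi)_i=\lim_{\mathcal U_i}\xi$. This map vanishes on $c_0$ and has a bounded linear right inverse. Hence $PQ$ induces a surjection of $\mJ^*/WAP(\mJ)$ onto $\ell^\infty$.

Preduals of von Neumann algebras have property $(V^*)$, so each of their $\ell^1$-bases has a subsequence with complemented span \cite{Pf}. With such a subsequence of $(x_k)$, the map $Q$ also has a bounded linear right inverse, and $\ell^\infty$ embeds in $\mJ^*/WAP(\mJ)$. Finally, $\mJ^*$ embeds in $\ell^\infty$ when $\mJ$ is separable.
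\end{proof}

\section{Sets that meet their translates in small sets}\label{sec:sets}

The criteria of this section descend from the theorems of Glicksberg \cite{Gl} and Wallen \cite{Wa} on absolutely continuous convolutions. The idea of allowing an exceptional Riesz set in such criteria is due to Pigno \cite{Pi}. Here $\Gamma$ is an arbitrary discrete group.

\begin{lemma}\label{transl}
Let $F\subseteq\Gamma$ be finite. Every $\phi\in B(\Gamma)$ belongs to the closed linear span of $\CG\cup\{s\phi:s\notin F\}$.
\end{lemma}

\begin{proof}
Write $\phi=\langle\pi(\cdot)\xi,\zeta\rangle$, where $\pi$ is a unitary representation for which $\zeta$ is cyclic. Decompose $\zeta=\zeta_0+\zeta_1$, with $\zeta_0$ in the closed span of $\{\pi(s)\zeta:s\notin F\}$ and $\zeta_1$ orthogonal to this span. Since $s\phi=\langle\pi(\cdot)\xi,\pi(s)\zeta\rangle$, the function $\langle\pi(\cdot)\xi,\zeta_0\rangle$ is in the closed span of $\{s\phi:s\notin F\}$. For $t\in\Gamma$, the function $\langle\pi(\cdot)\pi(t)\zeta,\zeta_1\rangle$ vanishes off $Ft^{-1}$. By cyclicity, $\langle\pi(\cdot)\xi,\zeta_1\rangle$ is in the closure of $\CG$.
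\end{proof}

\begin{proposition}\label{crit}
Let $E,F\subseteq\Gamma$ with $F$ finite.
\begin{enumerate}
\item If $E\cap sE$ is finite for all $s\notin F$, then $A_E(\Gamma)$ is Arens regular.
\item If $E\cap sE$ is a Riesz set for all $s\notin F$, then $E$ is small-1-1.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi,\psi\in B_E(\Gamma)$, the function $(s\phi)\odot\psi$ is supported in $E\cap sE$. Statement (ii) therefore follows from Lemma \ref{transl}.

Under the hypothesis of (i), the same lemma shows that multiplication by any $\phi\in B_E(\Gamma)$ is a norm limit of finite rank operators on $A_E(\Gamma)$, hence is compact. Let $(u_i)$ and $(v_j)$ be bounded in $A_E(\Gamma)$. Their supports are countable, so we may assume that they converge pointwise to $\phi$ and $\psi$ in $B_E(\Gamma)$. By compactness,
\[\lim_i\lim_ju_i\odot v_j=\lim_iu_i\odot\psi=\phi\odot\psi\]
in norm, and the same holds in the other order. Thus every functional on $A_E(\Gamma)$ satisfies the double limit condition.
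\end{proof}

\begin{remark}\label{rem:oh}
Each of the non-Riesz sets in \cite[Theorem 1.2]{Oh} either satisfies the hypothesis of (i), or has $E\cap sE^{-1}$ finite for all $s$. The proof of (i) covers the second case as well. Indeed, a measure $\mu$ with spectrum in $E$ is a norm limit of measures $P\overline\mu$, with $P$ a trigonometric polynomial, and their spectra meet $E$ in finite sets.
\end{remark}

Our sets will be built from finite blocks, with the help of two notions.

\begin{definition}
Let $S\subseteq\Gamma$ be finite and symmetric with $1\in S$. A set $D$ is \emph{$S$-separated} if $D\cap S^2=\emptyset$ and $D\cap sD=\emptyset$ for all $s\in S\setminus\{1\}$. Here $S^2=SS$.

An \emph{$(m,\eta)$-splitting} of $w\in\CG$ is a family $w_1,\dots,w_m\in\CG$ with pairwise disjoint supports such that $\norm{w_j-w}_1<\eta$ for every $j$.
\end{definition}

By an \emph{exhaustion} of a countable group we mean an increasing sequence of finite symmetric sets containing $1$ whose union is the group.

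\begin{lemma}\label{blocks}
Let $(S_k)$ be an exhaustion of $\Gamma$, and let $D_k\subseteq S_{k+1}$ be $S_k$-separated for each $k\ge1$. Put $W=\{1\}\cup\bigcup_kD_k$. Then $W\cap sW$ is finite for every $s\ne1$.
\end{lemma}

\begin{proof}
Put $D_0=\{1\}$. Suppose that $x,sx\in W$, and let $k$ be the larger of the indices of their blocks. Assume that $k\ge1$ and $s\in S_k$. The two points cannot both lie in $D_k$. So one of them lies in $S_k$, and the other lies in $D_k\cap S_k^2$, which is empty. Hence $k$ is bounded in terms of $s$.
\end{proof}

\section{Concrete examples}\label{sec:ex}

We treat first Abelian groups, and then groups with only finitely many finite conjugacy classes. The general case will reduce to these two.

\subsection{Small-1-1 ideals that are not Arens regular}

Let $\Gamma$ be a countably infinite Abelian group with dual $G$. If infinitely many elements have order $2$, we replace $\Gamma$ by the subgroup they generate. We may thus assume that squaring is either trivial or finite-to-one on $\Gamma$. The elements of $\CG$ are the trigonometric polynomials on $G$. Inequalities, real parts, square roots and integrals will refer to functions on $G$.

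Evaluation at a dense sequence of $G$ embeds $\Gamma$ densely in a compact metrizable Abelian group $K$. Fix an invariant metric on $K$, and let $U(\delta)$ be the set of elements of $\Gamma$ at distance less than $\delta$ from $1$. It is symmetric and infinite. The restriction to $\Gamma$ of $u\in A(K)$ is the transform of a discrete measure on $G$ of norm at most $\norm u_{A(K)}$.

The first lemma is an instance of Meyer's localization argument \cite{Me}.

\begin{lemma}\label{meyer}
A set $Z\subseteq\Gamma$ with finitely many accumulation points in $K$ is a Riesz set.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure with spectrum in $Z$ and singular part $\mu_s$. If $\gamma\in\Gamma$ is not an accumulation point of $Z$, there is $u\in A(K)$ with $u(\gamma)=1$ whose support meets $Z$ in a finite set. Let $\nu$ be the corresponding discrete measure. Then $\nu*\mu$ is a trigonometric polynomial, and its singular part is $\nu*\mu_s$. So $\nu*\mu_s=0$ and $\widehat{\mu_s}(\gamma)=0$. Thus $\mu_s$ has finite spectrum, and must be zero.
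\end{proof}

We shall use two elementary facts.
\begin{itemize}
\item[(A1)] Let $X\subseteq\Gamma$ be finite. For small $\delta$, multiplication is injective on $X\times U(\delta)$.
\item[(A2)] Let $0\le F\in C(G)$ and $0<c\le1$. For small $\delta$, every real $y\in\CG$ supported in $U(\delta)\setminus\{1\}$ with $|y|\le1$ and $\norm y_2\ge c$ satisfies
\[\int F\sqrt{1+y}\le\Big(1-\frac{c^2}{13}\Big)\int F.\]
\end{itemize}
For (A1), it is enough that $X^{-1}X\cap U(2\delta)\subseteq\{1\}$. For (A2), assume $F\neq0$, and take a trigonometric polynomial $F'\ge F$ with integral sufficiently close to that of $F$. Choose $\delta$ with $\supp F'\cap U(2\delta)\subseteq\{1\}$. Since $\sqrt{1+y}\le1+y/2-y^2/12$ for $|y|\le1$,
\[\int F\sqrt{1+y}\le\int F'\Big(1+\frac y2-\frac{y^2}{12}\Big)=\Big(1-\frac{\norm y_2^2}{12}\Big)\int F',\]
and (A2) follows.

Two devices used below also appear in \cite{Oh}. One removes half of the frequencies of a Rudin--Shapiro polynomial at a small cost in $L^1$. The other, used there on the Walsh group, attaches disjoint new spectra to distinct old frequencies. We carry out both in arbitrarily small neighbourhoods of the identity of $K$. This is what will allow a Riesz set to recover the individual factors of the resulting infinite product.

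\begin{lemma}\label{flat}
For each $m$ there is $c_m>0$ with the following property. For all $\eta,\delta>0$ there is a real $w\in\CG$, with $|w|\le1$ and $\norm w_2\ge c_m$, that has an $(m,\eta)$-splitting $(w_j)$. Moreover, $w$ and all $w_j$ are supported in $U(\delta)\setminus\{1\}$.
\end{lemma}

\begin{proof}
Let first $m=2$. Put $P_0=Q_0=V_0=1$ and
\[P_n=\frac{P_{n-1}+\gamma_nQ_{n-1}}{\sqrt2},\quad Q_n=\frac{P_{n-1}-\gamma_nQ_{n-1}}{\sqrt2},\quad V_n=V_{n-1}\frac{1+\gamma_n}{\sqrt2},\]
where the elements $\gamma_n\ne1$ are chosen successively, each sufficiently close to $1$. By (A1), the three polynomials have a common support $X_n\subseteq U(\delta/2)$ with $2^n$ points, and their coefficients there are $\pm2^{-n/2}$. In particular, $P_n+V_n$ and $P_n-V_n$ have disjoint supports. Also $\norm{P_n}_2=1$ and $|P_n|^2+|Q_n|^2=2$. Since $|V_n|=|V_{n-1}|\sqrt{1+\re\gamma_n}$ and $\norm{\re\gamma_n}_2^2\ge1/2$, (A2) gives $\norm{V_n}_1\to0$. Fix $n$ with $\norm{V_n}_1<\eta$.

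Choose $\chi\in U(\delta/2)$ with $1\notin\chi X_n$. If squaring is finite-to-one, require also that $\chi X_n$ be disjoint from its inverse. Only finitely many $\chi$ are excluded. Put
\[w=\tfrac1{\sqrt2}\re(\chi P_n),\qquad w_\pm=\tfrac1{\sqrt2}\re\big(\chi(P_n\pm V_n)\big).\]
If squaring is trivial, taking real parts changes nothing. In both cases the assertion holds with $c_2=1/2$.

Suppose now that $w,(w_j)$ have been found for $m,\eta/2,\delta/2$. Take $w',(w_\pm')$ for $2,\eta',\delta'$. For small $\delta'$, (A1) shows that the $2m$ products $w_jw'_\pm$ have disjoint supports, that they and $ww'$ are supported in $U(\delta)\setminus\{1\}$, and that $\norm{ww'}_2=\norm w_2\norm{w'}_2$. For small $\eta'$,
\[\norm{w_jw_\pm'-ww'}_1\le\norm{w_j-w}_1+\norm{w_j}_\infty\eta'<\eta.\]
So we may take $c_{2m}=c_m/2$. This proves the lemma for powers of $2$, and hence for all $m$.
\end{proof}

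\begin{lemma}\label{spike}
For all $m$ and $\eta,\delta>0$ there is $p\in\CG$, with $p\ge0$ and $\int\sqrt p<\eta$, such that $p-1$ has an $(m,\eta)$-splitting. Moreover, $p-1$ and the members of the splitting are supported in $U(\delta)\setminus\{1\}$.
\end{lemma}

\begin{proof}
Fix $n$ with $(1-c_m^2/13)^n<\eta$. Apply Lemma \ref{flat} successively $n$ times, with parameters $\eta_i,\delta_i$, to obtain $w^{(i)}$ and $(w_j^{(i)})$. Put $p^{(0)}=p_j^{(0)}=1$ and
\[p^{(i)}=p^{(i-1)}(1+w^{(i)}),\qquad p_j^{(i)}=p_j^{(i-1)}(1+w_j^{(i)}).\]
Take $\delta_i<\delta/n$ so small that (A1) applies to the union of the previous supports and (A2) applies to $\sqrt{p^{(i-1)}}$. By induction, all these polynomials have coefficient $1$ at the identity, and the supports of $p_j^{(i)}$ and $p_l^{(i)}$ meet only there when $j\ne l$. Also $\int\sqrt{p^{(n)}}<\eta$.

Take $\eta_i$ with $\eta_i\max_j\norm{p_j^{(i-1)}}_\infty\le2^{-n}\eta$. Then
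\[\norm{p_j^{(i)}-p^{(i)}}_1\le2\norm{p_j^{(i-1)}-p^{(i-1)}}_1+2^{-n}\eta.\]
So $p=p^{(n)}$ and the family $(p_j^{(n)}-1)$ are as required.
\end{proof}

\begin{theorem}\label{abelian}
Every infinite discrete Abelian group $\Gamma$ contains countable sets $R$ and $W$ with the following properties.
\begin{enumerate}
\item $R$ is a Riesz set and $A_R(\Gamma)$ is not reflexive.
\item $W$ is not a Riesz set and $A_W(\Gamma)$ is Arens regular.
\item $E=R\cup W$ is small-1-1 and $A_E(\Gamma)$ is enAr.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to a subgroup, we may work in the setting fixed above. We construct an exhaustion $(S_k)$ and $p_k,f_k,d_k,h_k\in\CG$, starting from $f_0=1$.

At step $k$, take $S_k$ containing the supports of all polynomials already constructed. Choose $\delta_k<1/k$ such that
\begin{equation}\label{inj}
\text{multiplication is injective on }S_k^2\times U(\delta_k).
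\end{equation}
There is $u_k\in A(K)$ of norm at most $2$ which vanishes off the open ball of radius $\delta_k$ about $1$ and equals $1$ on some $U(\delta_k')$, with $0<\delta_k'\le\delta_k$; see \cite[Section 2.6]{Ru}. Apply Lemma \ref{spike} in $U(\delta_k')$ to obtain $p_k$ and a splitting $(w_s)$ of $p_k-1$ indexed by $s\in\supp f_{k-1}$. Put
\[f_k=f_{k-1}p_k,\qquad d_k=\sum_sf_{k-1}(s)\,s\,w_s.\]
With $\eta$ small enough in that lemma,
\begin{equation}\label{err}
\int\sqrt{p_k}<2^{-k},\qquad\norm{d_k-(f_k-f_{k-1})}_1<2^{-k}.
\end{equation}
Finally, let $h_k=(u_k|_\Gamma)\odot e_k$, where $e_k\in\CG$ has $\norm{e_k}_1\le2$ and equals $1$ on $\supp p_k$ (see again \cite[Section 2.6]{Ru}). Then
\[\norm{h_k}_1\le4,\qquad\supp h_k\subseteq U(\delta_k),\qquad h_k\odot p_k=p_k.\]
Define
\[R=\bigcup_k\supp h_k,\qquad W=\{1\}\cup\bigcup_k\supp d_k.\]

We first examine the translates of these sets. By \eqref{inj}, both $d_k$ and $f_k-f_{k-1}$ vanish on $S_k^2$. Suppose that $\sigma sx=s'x'$, where $\sigma\in S_k$, $x\in\supp w_s$ and $x'\in\supp w_{s'}$. Then $x=x'$ by \eqref{inj}. The supports in a splitting are disjoint, so $s=s'$ and $\sigma=1$. Thus $\supp d_k$ is $S_k$-separated. By Lemma \ref{blocks}, $W\cap\sigma W$ is finite for $\sigma\ne1$, and so $A_W(\Gamma)$ is Arens regular by Proposition \ref{crit}(i).

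The set $R$ has no accumulation point in $K$ other than $1$, and
\[E\cap\sigma E\subseteq(W\cap\sigma W)\cup R\cup\sigma R.\]
By Lemma \ref{meyer}, $R$ and the sets $E\cap\sigma E$, $\sigma\ne1$, are Riesz sets. Hence $E$ is small-1-1 by Proposition \ref{crit}(ii).

We now turn to irregularity. We have $f_k\ge0$ and $\int f_k=1$. So the coefficients of $f_k$ converge to a function $\rho\in B(\Gamma)$, which agrees with $f_k$ on $S_{k+1}$. By \eqref{err},
\[\phi:=1+\sum_kd_k=\rho+g\quad\text{for some }g\in A(\Gamma),\]
where the sum is taken coefficientwise. In particular $\phi\in B_W(\Gamma)$. By \eqref{inj}, the coefficients of $f_k$ and $p_k$ agree on $U(\delta_k)$. As $\supp h_k\subseteq S_{k+1}\cap U(\delta_k)$, we obtain $\rho\odot h_k=p_k$, that is,
\[\phi\odot h_k=p_k+g\odot h_k.\]

The sequence $(g\odot h_k)$ is relatively norm compact. On the other hand, $p_k\to0$ in measure by \eqref{err}, while $\int p_k=1$. So $(p_k)$ is not uniformly integrable, and $(\phi\odot h_k)$ is not relatively weakly compact. Multiplication by $\phi$ is therefore not weakly compact on $A_R(\Gamma)$.

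It follows that $A_R(\Gamma)$ is not reflexive and that $\phi\notin A(\Gamma)$, which completes (i) and (ii). By Corollary \ref{wc}, it also follows that $A_E(\Gamma)$ is not Arens regular. Theorem \ref{dich} then shows that it is enAr.
\end{proof}

\subsection{Translates in general position}

The \emph{FC-centre} of a group is the normal subgroup formed by the elements with finite conjugacy class. In this subsection and the next two, $\Gamma$ is a countably infinite group whose FC-centre $N$ is finite. We no longer have an embedding in a compact group. Two-sided translations, which preserve every norm $\norm\cdot_p$, will take its place.

\begin{lemma}\label{generic}
For every finite $S\subseteq\Gamma$ there are $t,t'\in\Gamma$ such that $Y=tSt'$ has the following properties.
\begin{enumerate}
\item $Y\cap S=\emptyset$ and $YSY\cap S=\emptyset$.
\item If $sys'=y'$ with $s,s'\in S$ and $y,y'\in Y$, then $s,s'\in N$.
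\end{enumerate}
\end{lemma}

\begin{proof}
Call a set negligible if it is covered by finitely many cosets of subgroups of infinite index. By B.~H.~Neumann's lemma \cite{Ne}, $\Gamma$ is not negligible. Finite sets and translates of negligible sets are negligible. For $s\notin N$ and any $s'$, so are $\{z:zsz^{-1}=s'\}$ and $\{z:z^{-1}sz=s'\}$.

We claim that for each finite $T\subseteq\Gamma$ there is $z$ with
\begin{equation}\label{z}
z\notin T,\qquad z(T\setminus N)z^{-1}\cap T=\emptyset,\qquad zTz\cap T=\emptyset.
\end{equation}
Put $l=|T|^2$, and take $g_0,\dots,g_l$ distinct modulo $N$. For $x$ outside a negligible set, every $z_i=g_ix$ satisfies the first two conditions, and
\[x^{-1}g_j^{-1}g_ix\ne sg_jg_i^{-1}s^{-1}\qquad(i\ne j,\ s\in T).\]
The last relation says that $z_isz_i\ne z_jsz_j$. Each of the $l$ equations $zsz=s'$ with $s,s'\in T$ is therefore satisfied by at most one $z_i$. Some $z_i$ satisfies none of them, and the claim follows.

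Choose now $t$ such that $t^{-1}st\notin SNS^{-1}$ for all $s\in S\setminus N$. Let $t'=z$ satisfy \eqref{z} for a set $T$ containing $S$ and all elements
\[x^{-1}t^{-1}s,\qquad stx,\qquad x^{-1}t^{-1}s^{-1}tx'\qquad(s,x,x'\in S).\]
The first and third conditions in \eqref{z} give (i). If $s(txz)s'=tx'z$, then $zs'z^{-1}=x^{-1}t^{-1}s^{-1}tx'\in T$, so $s'\in N$. Then $t^{-1}st\in x'Nx^{-1}$, so $s\in N$.
\end{proof}

Apply Lemma \ref{generic} to the terms of an exhaustion of $\Gamma$. With the resulting elements $t_n,t_n'$, define
\[\theta_n(b)=t_nbt_n'\qquad(b\in VN(\Gamma)).\]

\begin{lemma}\label{limits}
For $a,b,c,g\in VN(\Gamma)$ we have, as $n\to\infty$,
\begin{gather}
\tau(a\theta_n(b))\to0,\qquad\tau(a\theta_n(b)c\,\theta_n(g))\to0,\label{L1}\\
\ip{a\theta_n(b)c}{\theta_n(g)}-\sum_{s,s'\in N}a(s)c(s')\ip{s\theta_n(b)s'}{\theta_n(g)}\to0.\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
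For $a,b,c,g\in\Gamma$, the three expressions are eventually zero by Lemma \ref{generic}. The same then holds in $\CG$. Each expression is linear or conjugate linear in each variable. Uniformly in $n$, it is bounded by a constant times the $2$-norm of any one variable times the operator norms of the others. Kaplansky's density theorem completes the proof.
\end{proof}

\subsection{Riesz ideals that are not reflexive}

We show that blocks in general position behave in $L^1(\Gamma)$ like independent centred random variables. The model is the inequality of Johnson and Schechtman \cite{JS}, which compares the $L^1$-norm of such a sum with a norm in $L^1+L^2$.

Let $H(x)=x^2/2$ for $0\le x\le1$ and $H(x)=x-1/2$ for $x\ge1$. For $f\in VN(\Gamma)$ with polar decomposition $f=v|f|$, put
\[\Psi(f)=\tau(H(|f|)),\qquad T_f=v\min(|f|,1).\]
For $T,T'\in VN(\Gamma)$ with $\norm T_\infty\le1$, we have
\begin{equation}\label{dual}
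\re\ip fT-\tfrac12\norm T_2^2\ \le\ \Psi(f)\ \le\ \norm{f-T'}_1+\tfrac12\norm{T'}_2^2,
\end{equation}
with equality for $T=T'=T_f$. Indeed, the left side never exceeds the right side, because $\re\ip fT\le\norm{f-T'}_1+\norm{T'}_2\norm T_2$, and at $T_f$ both sides equal $\Psi(f)$. It follows that $\Psi$ is $1$-Lipschitz for $\norm\cdot_1$, and that
\begin{equation}\label{comp}
\Psi(f)\le\norm f_1\le\Psi(f)+\sqrt{2\Psi(f)}.
\end{equation}
Note also that $\Psi(\theta_n(f))=\Psi(f)$. We fix $r=1/(10|N|)$.

\begin{lemma}\label{gain}
If $f,g\in VN(\Gamma)$ and $\norm f_1\le r$, then, as $n\to\infty$,
\[\Psi(f)+\tfrac18\Psi(g)-o(1)\le\Psi(f+\theta_n(g))\le\Psi(f)+\Psi(g)+o(1).\]
\end{lemma}

\begin{proof}
Write $g_n=\theta_n(g)$ and $b_n=\theta_n(T_g)$. The upper bound follows from \eqref{dual} with $T'=T_f+b_n$, since $\ip{b_n}{T_f}\to0$.

For the lower bound, put $\kappa=\ip g{T_g}=\Psi(g)+\frac12\norm{T_g}_2^2$. Then $\kappa\ge\Psi(g)$ and $\kappa\ge\norm{T_g}_2^2$. Let $p$ and $q$ be the spectral projections of $|f^*|$ and $|f|$, respectively, for the interval $[0,1/2]$. Then $pf=fq=pT_f=T_fq$, and this operator has norm at most $1/2$. Hence
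\[T=T_f+\tfrac12pb_nq=(1-p)T_f(1-q)+p\big(T_f+\tfrac12b_n\big)q\]
is a contraction, and $\ip{f-T_f}{pb_nq}=0$. Using $T$ in \eqref{dual}, we obtain
\begin{equation}\label{test}
\Psi(f+g_n)\ge\Psi(f)+\re\ip{g_n}{T_f}+\tfrac12\re\ip{pb_nq}{g_n}-\tfrac18\kappa.
\end{equation}

Here $\ip{g_n}{T_f}\to0$ by \eqref{L1}. For $s,s'\in N$, \eqref{dual} applied to $g_n$ and the unimodular multiples of $sb_ns'$ gives $|\ip{sb_ns'}{g_n}|\le\kappa$. Moreover $\ip{b_n}{g_n}=\kappa$. The projections $1-p$ and $1-q$ have trace at most $2r$, so
\[\sum_{s\in N}|(1-p)(s)|\le\tfrac15,\qquad\sum_{s\in N}|(1-q)(s)|\le\tfrac15.\]
Therefore \eqref{L2} yields
\[\limsup_n|\ip{pb_nq}{g_n}-\kappa|\le\big(\tfrac25+\tfrac1{25}\big)\kappa\le\tfrac12\kappa.\]
The right side of \eqref{test} is thus at least $\Psi(f)+\kappa/8-o(1)$.
\end{proof}

\begin{theorem}\label{riesz}
A countably infinite group $\Gamma$ with finite FC-centre contains a Riesz set $E$ such that $A_E(\Gamma)$ contains a copy of $\ell^1$.
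\end{theorem}

\begin{proof}
For every finite $F\subseteq\Gamma$ there is a finite $F'\supseteq F$ such that
\begin{equation}\label{cut}
\norm{\phi\odot\mathbf 1_F}_1\le2\norm\phi_{B(\Gamma)}\quad\text{whenever $\phi\in B(\Gamma)$ vanishes on }F'\setminus F.
\end{equation}
Otherwise, as $F'$ increases to $\Gamma$, counterexamples of norm one would have a pointwise cluster point supported in $F$. Its norm would be both at most $1$ and at least $2$.

Since $VN(\Gamma)$ is infinite dimensional, it contains nonzero projections $q_k$ with $\tau(q_k)<2^{-k}$. Take $u_k\in\CG$ with $\norm{u_k}_1=1$ and $\norm{u_k-q_k/\tau(q_k)}_1<2^{-k}$. As $H(x)\ge x-1/2$,
\begin{equation}\label{uk}
\Psi(cu_k)\ge|c|-2^{1-k}\qquad(|c|\le1).
\end{equation}

We choose integers $n_k$ inductively, and put $Y_k=\theta_{n_k}(\supp u_k)$, $E_0=\emptyset$ and $E_k=Y_1\cup\dots\cup Y_k$. We require that $Y_k$ miss $E_j'$ for all $j<k$, and that
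\begin{equation}\label{add}
\Psi(f)+\tfrac18\Psi(g)-2^{-k}\le\Psi(f+g)\le\Psi(f)+\Psi(g)+2^{-k}
\end{equation}
for all $f\in A_{E_{k-1}}(\Gamma)$ and $g\in A_{Y_k}(\Gamma)$ of norm at most $r$. Both requirements hold for large $n_k$. The first follows from Lemma \ref{generic}. For the second, note that $(f,\theta_{n_k}^{-1}(g))$ ranges over a compact set that does not depend on $n_k$. Since $\Psi$ is Lipschitz, it suffices to apply Lemma \ref{gain} to a finite net in that set. Let $E=\bigcup_kY_k$.

Take $\phi\in B_E(\Gamma)$ of norm at most $r/4$, and put $g_k=\phi\odot\mathbf 1_{Y_k}$. By \eqref{cut}, every sum $g_i+\dots+g_j$ has norm at most $r$. Iterating the left inequality in \eqref{add} gives $\sum_k\Psi(g_k)\le8(r+1)$. Iterating the right one gives
\[\Psi(g_i+\dots+g_j)\le\sum_{k\ge i}\big(\Psi(g_k)+2^{-k}\big)\longrightarrow0\qquad(i\to\infty).\]
By \eqref{comp}, the series $\sum g_k$ converges in $A(\Gamma)$. Its sum is $\phi$, so $E$ is a Riesz set.

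Finally, let $(c_k)_{k\ge i}$ be finitely supported with $\sum|c_k|=r$. By \eqref{comp}, \eqref{uk} and \eqref{add},
\[\Big\|\sum_{k\ge i}c_k\theta_{n_k}(u_k)\Big\|_1\ge\frac r8-\sum_{k\ge i}2^{1-k}.\]
For large $i$, the sequence $(\theta_{n_k}(u_k))_{k\ge i}$ is therefore an $\ell^1$-basis in $A_E(\Gamma)$.
\end{proof}

\subsection{Arens regular ideals that are not Riesz}

We assume first that $N=\{1\}$. Lemma \ref{generic} then has the following consequence.
\begin{itemize}
\item[(G)] Let $S,X\subseteq\Gamma$ be finite. For large $n$, the map $(s,y,s')\mapsto sys'$ is injective on $S\times\theta_n(X)\times S$, and its image $Z$ is disjoint from $S\cup Z^{-1}$.
\end{itemize}
Applying \eqref{L2} to $a^*a$ and $cc^*$, we also obtain
\begin{equation}\label{two}
\lim_n\norm{a\theta_n(b)c}_2=\norm a_2\norm b_2\norm c_2\qquad(a,b,c\in VN(\Gamma)).
\end{equation}
It follows that
\begin{equation}\label{one}
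\begin{aligned}
\limsup_n\norm{a\theta_n(b)c}_1&\le\norm a_2\norm b_1\norm c_2,\\
\limsup_n\norm{a\theta_n(b)}_1&\le\norm a_1\norm b_2.
\end{aligned}
\end{equation}
For the first estimate, factor $b=b_1b_2$ with $\norm{b_1}_2^2=\norm{b_2}_2^2=\norm b_1$, and note that $\norm{a\theta_n(b)c}_1\le\norm{a\theta_n(b_1)}_2\norm{\theta_n(b_2)c}_2$. For the second, factor $a$ in the same way.

The next lemma replaces Lemma \ref{flat}. It is essential that the bound does not depend on $m$.

\begin{lemma}\label{four}
For all $m$ and $\eta>0$ there is $w\in\CG$, with $\norm w_2=1$ and $\norm w_4^4\le4$, that has an $(m,\eta)$-splitting.
\end{lemma}

\begin{proof}
Let $(b_i)$ be a finite family in $VN(\Gamma)$. Averaging over all choices of signs, and using $|\tau(c^2)|\le\norm c_2^2$, we find a choice for which
\begin{equation}\label{signs}
\Big\|\sum_i\pm b_i\Big\|_4^4\le\sum_i\norm{b_i}_4^4+\sum_{i\ne j}\big(\norm{b_ib_j^*}_2^2+2\norm{b_i^*b_j}_2^2\big).
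\end{equation}

We begin with $m=2$. Approximating $q/\tau(q)^{1/2}$ for a projection $q$ of small trace, we find $v\in\CG$ with $\norm v_2=1$ and $\norm v_1<\eta$. By \eqref{signs}, some $w=\sum_x\pm v(x)x$ has $\norm w_4^4\le3$. The elements $w+v$ and $w-v$ form a $(2,\eta)$-splitting of $w$.

Next we show by induction on $l$ that the lemma holds for $m=2^l$ and every $\eta$, with the bound $4^l$ in place of $4$. Let $w,(w_j)$ be given for $2^l$ and $\eta/2$, and let $w',(w'_\pm)$ be given by the previous paragraph for $\eta'$. By (G), for large $n$ the products $w_j\theta_n(w'_\pm)$ have disjoint supports and $\norm{w\theta_n(w')}_2=1$. By \eqref{two},
\begin{align*}
\norm{w\theta_n(w')}_4^4&=\tau\big((w^*w\,\theta_n(w')\theta_n(w')^*)^2\big)\\
&\le\norm{w^*w\,\theta_n(w'w'^*)}_2^2\longrightarrow\norm w_4^4\norm{w'}_4^4\le3\cdot4^l.
\end{align*}
By \eqref{one},
\[\limsup_n\norm{w_j\theta_n(w_\pm')-w\theta_n(w')}_1\le\eta/2+\norm{w_j}_2\,\eta'.\]
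Taking $\eta'$ small and then $n$ large completes the induction.

Finally, let $2^l\ge m$ and $L=4^l$. Take $w$ as just constructed, with a $(2^l,\eta/\sqrt L)$-splitting $(w_j)$, and let $X$ be the union of all their supports. Put $b_i=\theta_{n_i}(w)$ for $i\le L$, choosing the $n_i$ successively and large. Then the sets $\theta_{n_i}(X)$ are disjoint. By \eqref{two}, the numbers $\norm{b_ib_j^*}_2$ and $\norm{b_i^*b_j}_2$, $i\ne j$, are as close to $1$ as we please. Since $L^2+3L(L-1)<4L^2$, \eqref{signs} provides signs such that $\tilde w=L^{-1/2}\sum_i\pm b_i$ has $\norm{\tilde w}_2=1$ and $\norm{\tilde w}_4^4\le4$. With the same signs, the elements $L^{-1/2}\sum_i\pm\theta_{n_i}(w_j)$ form a $(2^l,\eta)$-splitting of $\tilde w$.
\end{proof}

We now form a noncommutative Riesz product, in the spirit of Fig\`a-Talamanca \cite{FT}, and approximate its increments by elements with separated supports. Let
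\[\mathcal D=\{a^2:a=a^*\in\CG,\ \norm a_2=1\}.\]
Approximating square roots in $\norm\cdot_2$, we see that $\mathcal D$ is $\norm\cdot_1$-dense in the set of positive elements of trace one. For $0\le f\in VN(\Gamma)$, put
\[\Omega(f)=\tau\big(f(1+f)^{-1}\big)=1-\tau\big((1+f)^{-1}\big).\]
By the resolvent identity, $\Omega$ is $1$-Lipschitz for $\norm\cdot_1$.

\begin{lemma}\label{step}
Let $f\in\mathcal D$ and $0<\eps\le1/8$, and let $S$ be finite and symmetric with $1\in S$. There are $f'\in\mathcal D$ and $d\in\CG$ such that $\supp d$ is $S$-separated and
\[\norm{f'-f-d}_1\le65\eps^4,\qquad\Omega(f')\le\Omega(f)-\tfrac12\eps^2\Omega(f)^3.\]
\end{lemma}

\begin{proof}
Write $f=a^2$ as in the definition of $\mathcal D$, and let $F=\supp a$. Take $w$ from Lemma \ref{four}, with a splitting $(w_{s,s'})$ indexed by $F\times F$ and with $\eta(\sum_s|a(s)|)^2\le\eps^3/4$. Let $b=w\,\mathbf 1_{[0,1/(2\eps)]}(|w|)$. Since $\norm w_4^4\le4$,
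\[\norm b_\infty\le\frac1{2\eps},\qquad\norm{w-b}_1\le32\eps^3,\qquad\norm b_2^2\ge1-16\eps^2\ge\frac34.\]
Define
\begin{gather*}
u_n=\theta_n(b)+\theta_n(b)^*,\qquad\tilde f_n=a(1+\eps u_n)a,\\
D_n=\sum_{s,s'\in F}a(s)a(s')\,s\,\theta_n(w_{s,s'})\,s'.
\end{gather*}
Then $\tilde f_n\ge0$, and $\tau(\tilde f_n)\to1$ by \eqref{L1}. We have $\norm{D_n-a\theta_n(w)a}_1\le\eps^3/4$. So \eqref{one} gives
\begin{equation}\label{close}
\limsup_n\norm{\tilde f_n-f-\eps(D_n+D_n^*)}_1\le2\eps(32\eps^3+\eps^3/4)<65\eps^4.
\end{equation}

We check that the support of $D_n+D_n^*$ is $S$-separated for large $n$. Apply (G) to the symmetric set $S^2\cup SF\cup FS$ and to the union $X$ of the supports of the $w_{s,s'}$. Then $\supp D_n$ and its inverse miss $S^2$. Let $x,x'\in\supp D_n$ and $\sigma\in S$. The relation $\sigma x=x'^{-1}$ is impossible, since $Z\cap Z^{-1}=\emptyset$. If $x'=\sigma x$ or $x'=x\sigma$, injectivity shows that $x$ and $x'$ have the same middle factor in $\theta_n(X)$. That factor determines the pair $(s,s')$, so $x=x'$ and $\sigma=1$. These cases cover all pairs of points of $\supp D_n\cup(\supp D_n)^{-1}$.

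It remains to estimate $\Omega$. Put $\beta=(1+f)^{-1/2}$, $\alpha=a\beta$ and $z_n=\eps\alpha u_n\alpha$. These elements are self-adjoint, $\norm{z_n}_\infty<1$, and $1+\tilde f_n=\beta^{-1}(1+z_n)\beta^{-1}$. Since $(1+z)^{-1}\ge1-z+z^2/2$ for $-1<z<1$,
\[\Omega(\tilde f_n)\le\Omega(f)+\tau(\beta z_n\beta)-\tfrac12\norm{z_n\beta}_2^2.\]
By \eqref{L1}, $\tau(\beta z_n\beta)\to0$, and the inner product of $\alpha\theta_n(b)\alpha\beta$ and $\alpha\theta_n(b)^*\alpha\beta$ also tends to $0$. Hence, by \eqref{two},
\[\norm{z_n\beta}_2^2\longrightarrow2\eps^2\norm\alpha_2^2\norm b_2^2\norm{\alpha\beta}_2^2.\]
Now $\norm\alpha_2^2=\Omega(f)>0$ and $\Omega(f)=\tau(a\alpha\beta)\le\norm{\alpha\beta}_2$. Therefore
\[\limsup_n\Omega(\tilde f_n)\le\Omega(f)-\tfrac34\eps^2\Omega(f)^3.\]
In view of this and \eqref{close}, it suffices to take $n$ large, $d=\eps(D_n+D_n^*)$, and $f'\in\mathcal D$ close enough to $\tilde f_n/\tau(\tilde f_n)$.
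\end{proof}

\begin{theorem}\label{nonriesz}
A countably infinite group $\Gamma$ with finite FC-centre $N$ contains a non-Riesz set $W$ such that $W\cap sW$ is finite for all $s\notin N$. In particular, $A_W(\Gamma)$ is Arens regular.
\end{theorem}

\begin{proof}
The group $\Gamma/N$ has trivial FC-centre. By the facts recalled in Section \ref{sec:not}, the inverse image of a suitable subset of $\Gamma/N$ is a suitable subset of $\Gamma$. We may thus assume that $N=\{1\}$.

Put $f_0=1$ and $\eps_k=1/(8\sqrt k)$. We construct an exhaustion $(S_k)$ together with elements $f_k,d_k,y_k$. Given $S_k$, apply Lemma \ref{step} to $f_{k-1},\eps_k,S_k$ to obtain $f_k$ and $d_k$. Choose $y_k\in\CG$, a polynomial in $f_k$, with
\[\norm{y_k-f_k(1+f_k)^{-1}}_\infty<1/k,\]
and let $S_{k+1}$ contain $\supp d_k\cup\supp y_k$. By Lemma \ref{blocks}, the set $W=\{1\}\cup\bigcup_k\supp d_k$ has the stated intersection property.

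Let $\phi_k=1+d_1+\dots+d_k$. Since $\sum\eps_k^4<\infty$, the sequence $\phi_k-f_k$ converges in $L^1(\Gamma)$ to some $g$. So $(\phi_k)$ is bounded, and its pointwise limit $\phi$ belongs to $B_W(\Gamma)$.

The sequence $\Omega(f_k)$ decreases, and $\sum\eps_k^2\Omega(f_{k-1})^3<\infty$. Since $\sum\eps_k^2=\infty$, we get $\Omega(f_k)\to0$. The $y_k$ are bounded in operator norm, and $\norm{y_k}_2\le\Omega(f_k)^{1/2}+1/k\to0$. Hence $\ip h{y_k}\to0$ for every $h\in L^1(\Gamma)$. But $\phi$ agrees with $\phi_k$ on $\supp y_k$, so
\[\sum_x\phi(x)\overline{y_k(x)}=\ip{f_k}{y_k}+\ip g{y_k}+o(1)=1-\Omega(f_k)+o(1)\longrightarrow1.\]
Thus $\phi\notin A(\Gamma)$, and $W$ is not a Riesz set. Arens regularity follows from Proposition \ref{crit}(i).
\end{proof}

\subsection{Arbitrary groups}

We can now put the constructions together.

\begin{theorem}\label{main}
Let $\Gamma$ be an infinite discrete group.
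\begin{enumerate}
\item There is a Riesz set $E\subseteq\Gamma$ such that $A_E(\Gamma)$ is not reflexive.
\item There is a non-Riesz set $E\subseteq\Gamma$ such that $A_E(\Gamma)$ is Arens regular.
\item If $\Gamma$ has an infinite Abelian subgroup, there is a small-1-1 set $E\subseteq\Gamma$ such that $A_E(\Gamma)$ is not Arens regular, and is even enAr.
\end{enumerate}
\end{theorem}

\begin{proof}
Each statement passes from a subgroup to $\Gamma$. If $\Gamma$ has an infinite Abelian subgroup, all three follow from Theorem \ref{abelian}.

Otherwise, replace $\Gamma$ by a countably infinite subgroup, and let $N$ be its FC-centre. A maximal Abelian subgroup $M$ of $N$ is finite, and so its centralizer in $N$ has finite index in $N$. By maximality this centralizer is $M$. Hence $N$ is finite, and Theorems \ref{riesz} and \ref{nonriesz} give (i) and (ii).
\end{proof}

\begin{corollary}\label{strict}
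Let $G$ be an infinite compact Abelian group. Among the closed ideals of $L^1(G)$, none of the implications
\[\text{reflexive}\ \Longrightarrow\ \text{Riesz}\ \Longrightarrow\ \text{Arens regular}\ \Longrightarrow\ \text{small-1-1}\]
can be reversed. The same holds in $A(\Gamma)$ for every discrete amenable group $\Gamma$ with an infinite Abelian subgroup.
\end{corollary}

\begin{remark}
Corollary \ref{strict} covers all infinite elementary amenable groups. Indeed, the periodic ones are locally finite \cite{Ch}, and every infinite locally finite group has an infinite Abelian subgroup \cite{HK}. For an infinite amenable group with no infinite Abelian subgroup, Theorem \ref{main} shows that the first two implications are strict. We have not been able to decide the third for such groups.
\end{remark}

\end{document}
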